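\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\pF}{{}^{\perp}\mathcal F}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Torsion-free subcategories from one chain of inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the characterization, due to Facchini, Finocchiaro and
Gran, of the torsion-free subcategories of pretorsion theories: they are the
$\Z$-normal epireflective subcategories whose radical exists and is idempotent.
The idea is that a morphism which is universal in a class stays universal in any
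subclass containing it. Applied once, to a chain of three classes, this yields
the adjunction needed in one implication and the exact sequence needed in the
other. It also gives a criterion in which reflectivity is not assumed. We deduce
the main closure properties of pretorsion theories, and we recover their
description in finite linearly ordered sets.
\end{abstract}

\maketitle

\section{Introduction}

We give a short, self-contained proof of the basic structure result on
pretorsion theories. Dickson's torsion theories \cite{D} have been carried from
abelian categories to homological \cite{BG}, pointed \cite{JT} and multi-pointed
\cite{GJ} ones. A pretorsion theory $(\T,\F)$, as defined in \cite{FF,FFG}, makes
sense in any category, because exactness is measured against the subcategory
$\Z=\T\cap\F$ rather than against a zero object. Facchini, Finocchiaro and Gran
proved that $\F$ is epireflective and $\T$ is monocoreflective
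\cite[Proposition~3.3, Corollary~3.4]{FFG}. They then determined which
subcategories $\F$ occur for a given $\Z$ \cite[Proposition~4.5]{FFG}, extending
the pointed results of \cite{BG,JT}. We take this characterization, together with
the two adjunctions, as the main result of \cite{FFG}. It is proved below, with
no further hypothesis, in Proposition~\ref{main} and Corollary~\ref{adj}.

In \cite{FFG} the two implications of the characterization are treated
separately, each with its own preparatory results. A shorter route, with those
results taken as known, is indicated by Mantovani and Messora
\cite[Remark~1.11]{MM}. It is the shortest argument we know of, and the closest
to ours. The difference is that here a single computation serves both
implications. The reflection property and the exactness of the canonical sequence
are read off together from the chain of inclusions \eqref{chain}, and the only
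preparation is the two-line Lemma~\ref{univ}. In Section~\ref{final} we say
exactly what is saved and what is inherited from earlier work.

\section{Basic facts and definitions. Universal morphisms.}

Let $\C$ be a category and $\Z$ a class of objects of $\C$. A morphism is
\emph{$\Z$-trivial}, or just \emph{trivial}, if it factors through an object of
$\Z$. Thus a composite is trivial as soon as one of its factors is.

Let $S$ be a class of morphisms with a common domain $A$. We call $q$
\emph{universal in $S$} if $q\in S$ and every $y\in S$ equals $y'q$ for exactly
one morphism $y'$. Two cases will occur.
\begin{enumerate}
\item For $g\colon X\to A$, let $\Ann(g)$ be the class of morphisms $y$ with
domain $A$ such that $yg$ is trivial. A \emph{$\Z$-precokernel} of $g$ is a
morphism universal in $\Ann(g)$.
\item For a full subcategory $\F$, let $\hom(A,\F)$ be the class of morphisms
from $A$ to objects of $\F$. A \emph{reflection} of $A$ in $\F$ is a morphism
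universal in $\hom(A,\F)$.
\end{enumerate}
As usual, $\F$ is \emph{reflective} if every object has a reflection. The unit of
a left adjoint of the inclusion $\F\to\C$ consists of reflections, and any choice
of a reflection for each object is the unit of such an adjoint
\cite[Section~IV.1]{ML}.

The dual of a $\Z$-precokernel is a \emph{$\Z$-prekernel}: $k$ is one for $q$ if
$qk$ is trivial and every $x$ with $qx$ trivial factors uniquely through $k$. A
sequence $K\xrightarrow{k}A\xrightarrow{q}Q$ is \emph{short $\Z$-preexact} if $k$
is a $\Z$-prekernel of $q$ and $q$ is a $\Z$-precokernel of $k$.

\begin{lemma}\label{univ}
Let $q\colon A\to Q$ be universal in $S$.
\begin{enumerate}
\item[{\rm (a)}] If $q\in S'\subseteq S$, then $q$ is universal in $S'$.
\item[{\rm (b)}] If $1_A\in S$, then $q$ is an isomorphism. In particular, a
$\Z$-precokernel of a trivial morphism is an isomorphism, and dually so is a
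$\Z$-prekernel of a trivial morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds by definition. For (b), write $1_A=rq$. Then $(qr)q=q=1_Qq$, so
$qr=1_Q$ by uniqueness.
\end{proof}

\begin{definition}[\cite{FF,FFG}]
Let $\T$ and $\F$ be full replete subcategories of $\C$, and put $\Z=\T\cap\F$.
The pair $(\T,\F)$ is a \emph{pretorsion theory}, with \emph{torsion-free
subcategory} $\F$, if:
\begin{enumerate}
\item all morphisms from objects of $\T$ to objects of $\F$ are $\Z$-trivial;
\item each object $A$ is the middle term of a short $\Z$-preexact sequence
$T\to A\to F$ with $T\in\T$ and $F\in\F$.
\end{enumerate}
\end{definition}

These axioms are self-dual: they also say that $(\F,\T)$ is a pretorsion theory
in $\C^{\mathrm{op}}$. Given $\Z$ and $\F$, we write $\pF$ for the full
subcategory of the objects $X$ such that all morphisms in $\hom(X,\F)$ are
trivial. It is replete.

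\section{The characterization of torsion-free subcategories}

Conditions (a) and (b) below are those of \cite[Proposition~4.5]{FFG}. There, a
reflective subcategory whose reflections are $\Z$-precokernels is called
\emph{$\Z$-normal epireflective}. The inclusion $\Z\subseteq\F$, which is part of
that definition in \cite{FFG}, need not be assumed. Condition (c) makes no
mention of reflections.

\begin{proposition}\label{main}
Let $\Z$ be a non-empty full subcategory of a category $\C$, closed under
retracts, and let $\F$ be a full replete subcategory of $\C$. The following are
equivalent.
\begin{enumerate}
\item[{\rm (a)}] There is a pretorsion theory $(\T,\F)$ in $\C$ with
$\T\cap\F=\Z$.
\item[{\rm (b)}] Every object $A$ has a reflection $\eta_A\colon A\to f(A)$ in
$\F$ which is a $\Z$-precokernel and has a $\Z$-prekernel
$\varepsilon_A\colon t(A)\to A$, and $\varepsilon_{t(A)}$ is an isomorphism for
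every $A$.
\item[{\rm (c)}] For every object $A$ there is a $\Z$-precokernel
$\eta_A\colon A\to f(A)$, with $f(A)\in\F$, which has a $\Z$-prekernel
$\varepsilon_A\colon t(A)\to A$ with $t(A)\in\pF$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)${}\Rightarrow{}$(c). Take the sequence of Axiom (2). Its first term is in
$\pF$ by Axiom~(1).

(b)${}\Rightarrow{}$(c). Since $\eta_{t(A)}\varepsilon_{t(A)}$ is trivial and
$\varepsilon_{t(A)}$ is invertible, $\eta_{t(A)}$ is trivial. Every morphism in
$\hom(t(A),\F)$ factors through it, so $t(A)\in\pF$.

(c)${}\Rightarrow{}$(a) \& (b). Fix $A$, and let $\eta_A$ be a $\Z$-precokernel
of $g$. Then
\begin{equation}\label{chain}
\eta_A\ \in\ \hom(A,\F)\ \subseteq\ \Ann(\varepsilon_A)\ \subseteq\ \Ann(g).
\end{equation}
The first inclusion holds because $t(A)\in\pF$. The second holds because
$\eta_Ag$ is trivial, so that $g$ factors through $\varepsilon_A$. Being
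universal in the largest of the three classes, $\eta_A$ is universal in the other
two (Lemma~\ref{univ}(a)). That is, it is both a reflection and a
$\Z$-precokernel of $\varepsilon_A$. Moreover $\eta_{t(A)}$ is trivial, again
because $t(A)\in\pF$, so $\varepsilon_{t(A)}$ is invertible
(Lemma~\ref{univ}(b)). Hence (b) holds, and the pair $(\pF,\F)$ satisfies Axioms
(1) and (2) relative to $\Z$.

It remains to see that $\pF\cap\F=\Z$. If $A\in\pF\cap\F$, then $1_A$ is trivial,
so $A$ is a retract of an object of $\Z$, and $A\in\Z$. If $A\in\Z$, all morphisms
from or to $A$ are trivial. Thus $A\in\pF$, and $g$ is trivial, so that
$A\cong f(A)\in\F$ by Lemma~\ref{univ}(b).
\end{proof}

Condition (b) does not depend on the reflections and $\Z$-prekernels chosen,
since these are unique up to isomorphism. The two adjunctions come from the first
inclusion in \eqref{chain} alone.

\begin{corollary}\label{adj}
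Let $(\T,\F)$ be any pretorsion theory in $\C$.
\begin{enumerate}
\item[{\rm (a)}] The inclusion $\F\to\C$ has a left-inverse left adjoint, and the
components of the unit are epimorphisms. Thus $\F$ is epireflective.
\item[{\rm (b)}] The inclusion $\T\to\C$ has a left-inverse right adjoint, and
the components of the counit are monomorphisms. Thus $\T$ is monocoreflective.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $T\xrightarrow{\varepsilon}A\xrightarrow{\eta}F$ be as in Axiom (2). Axiom
(1) gives $\eta\in\hom(A,\F)\subseteq\Ann(\varepsilon)$, so $\eta$ is a
reflection by Lemma~\ref{univ}(a). If $u\eta=v\eta$, this composite lies in
$\Ann(\varepsilon)$, whence $u=v$. So $\eta$ is an epimorphism. Choosing $\eta$
as the reflection of $A$ when $A\notin\F$, and $1_A$ when $A\in\F$, we obtain a
left adjoint which is the identity on $\F$. This proves (a), and (b) is its dual.
\end{proof}

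\section{Closure properties}

The next statement collects \cite[Proposition~2.7, Corollary~2.8,
Proposition~4.2]{FFG}. None of it was used above. It shows that the hypothesis on
retracts in Proposition~\ref{main} excludes no pretorsion theory, and that the
subcategory $\T$ in condition (a) is unique.

\begin{corollary}
Let $(\T,\F)$ be a pretorsion theory and $\Z=\T\cap\F$.
\begin{enumerate}
\item[{\rm (a)}] $\T=\pF$.
\item[{\rm (b)}] Each of $\T$, $\F$, $\Z$ is closed under retracts, and contains
the middle term of any short $\Z$-preexact sequence whose end terms it contains.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Axiom (1) says that $\T\subseteq\pF$. If $A\in\pF$ and $T\to A\to F$ is as in
Axiom (2), then $A\to F$ is trivial, so $A\cong T\in\T$ by Lemma~\ref{univ}(b).

(b) By duality and intersection it suffices to treat $\T$. Let
$y\in\hom(A,\F)$. If $A$ is a retract of $T\in\T$, then $y$ factors through a
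morphism in $\hom(T,\F)$. If $T'\xrightarrow{k}A\xrightarrow{q}T$ is short
$\Z$-preexact with $T',T\in\T$, then $yk$ is trivial, so $y=y'q$ with
$y'\in\hom(T,\F)$. In both cases $y$ is trivial, and $A\in\T$ by (a).
\end{proof}

\section{Examples. Finite linearly ordered sets.}

Lemma~\ref{univ} also shortens the classification in
\cite[Proposition~6.1]{FFG}. Regard $X=\{1<2<\dots<n\}$ as a category. A morphism
$p\le q$ is $Z$-trivial exactly when the interval $[p,q]$ meets $Z$.

\begin{proposition}
Let $T,F\subseteq X$ and $Z=T\cap F$. The following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $(T,F)$ is a pretorsion theory in $X$.
\item[{\rm (b)}] $1\in T$, $n\in F$, $T\cup F=X$, and whenever $i\in T$ and
$i+1\in F$, one of $i$, $i+1$ lies in $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)${}\Rightarrow{}$(b). Let $a\le p\le b$ be as in Axiom (2), and take
$z\in Z\cap[a,b]$. By Lemma~\ref{univ}(b), $p=a\in T$ if $p\le z$, and
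$p=b\in F$ if $z\le p$. For $p=1$ we must have $a=1$, and for $p=n$ we must have
$b=n$. The last condition is Axiom (1) for $i\le i+1$.

(b)${}\Rightarrow{}$(a). Let $a\le b$ with $a\in T$ and $b\in F$, and put
$i=\max(T\cap[a,b])$. Either $i=b$ or $i+1\in F\setminus T$, and in both cases
$i\in Z$. This is Axiom (1). For $p\in T$, it follows that
$z=\min(Z\cap[p,n])$ exists. A morphism $p\le y$ is trivial if and only if
$z\le y$, so $p\le p\le z$ is short $Z$-preexact. The case $p\in F$ is dual.
\end{proof}

\section{Final remarks. Other proofs in the literature.}\label{final}

\begin{remark}
The proof of \cite[Proposition~4.5]{FFG} calls on Lemmas~2.4 and 4.4 and
Propositions~3.3 and 3.7 of that paper. Behind these stand Propositions~2.1 and
2.2, Lemma~2.5, and the construction of the functors $t$ and $f$. The proof of
Proposition~\ref{main} calls on Lemma~\ref{univ} only. It uses neither
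functoriality, nor the uniqueness of prekernels up to isomorphism, nor the fact
that they are monomorphisms.

Taken one at a time, its steps are not new. The first inclusion in \eqref{chain}
is the computation behind \cite[Proposition~3.3]{FFG}. The second is the
classical reason why a cokernel is the cokernel of its kernel
\cite[Lemma~4.4]{FFG}. Lemma~\ref{univ}(b) abstracts one half of
\cite[Lemma~2.4]{FFG}. The class $\pF$ goes back to \cite{D}, and appears in
\cite[Proposition~3.9]{FFG}. What we add is the observation that the two
inclusions concatenate, so that one universal property does the work for both
implications.
\end{remark}

\begin{remark}
Mantovani and Messora \cite[Remark~1.11, Proposition~1.12]{MM} start from a
$\Z$-normal epireflective subcategory $\F$. They compare $\pF$ with the class of
$\Z$-prekernels of the reflections, and observe that $\F$ is torsion-free exactly
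when the latter class is contained in the former. Our condition (c) is their
criterion with the hypothesis of reflectivity removed. Their argument relies on
known facts that they recall without proof: the reflection property and the
description of torsion objects \cite[Proposition~1.8]{MM}, and the fact that a
precokernel is the precokernel of its prekernel (the dual of
\cite[Proposition~1.2]{MM}). They do not require $\T\cap\F=\Z$.

Our saving over their route is more modest than that over \cite{FFG}. These
separate inputs are replaced by Lemma~\ref{univ} and the single line
\eqref{chain}, and only one candidate for $\T$ is ever considered. A different
reorganization of the subject is due to Gran and Janelidze \cite{GrJ}, who make
both adjunctions part of an equivalent definition of pretorsion theory.
\end{remark}

\begin{remark}
Until its last paragraph, the proof of Proposition~\ref{main} uses only that the
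trivial morphisms form an ideal. It therefore applies unchanged to torsion
theories relative to an arbitrary ideal $\mathcal N$ of morphisms (compare
\cite{GJ,MMV}): conditions (b) and (c), read relative to $\mathcal N$, hold if
and only if Axioms (1) and (2), read relative to $\mathcal N$, hold for some pair
$(\T,\F)$. The last paragraph then shows that $\pF\cap\F$ consists of the objects
whose identity lies in $\mathcal N$.
\end{remark}

\end{document}
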